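\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Optimal community detection in bipartite graphs of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of a $k_1\times k_2$ community, with connection probabilities at least $p_0+\delta$, in an $n_1\times n_2$ bipartite Erd\H{o}s--R\'enyi graph with connection probability $p_0$. Chhor and Knight identified the smallest detectable signal strength $\delta^*$ under a density assumption and left the sparse case open. We determine $\delta^*$ for all $n_1,n_2,k_1,k_2$ and all $p_0\in(0,1)$, up to constants that depend only on the prescribed risk. The answer is an expectation threshold: detection becomes possible when some connected subgraph can appear among the planted edges, in numbers exceeding the square root of its expected count under the null. One test attains this rate in every regime, and it does not use $k_1$ or $k_2$. We also show that it suffices to consider trees of logarithmic size, possibly with stars attached, and we give a closed form for balanced graphs.
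\end{abstract}

\section{Introduction}

Bipartite networks record interactions between two populations. The two populations may differ in size by orders of magnitude, and most of the possible edges are usually absent. Before trying to locate a community in such a network, one would like to know whether it contains a community at all. Following \cite{ACV,VAC}, this is a testing problem. Under the null hypothesis, each of the $n_1n_2$ edges is present independently with probability $p_0$. Under the alternative, the probability is raised by at least $\delta$ on an unknown block of size $k_1\times k_2$. The \emph{minimax separation rate} $\delta^*$ is the least $\delta$ at which the two hypotheses can be told apart with a prescribed risk.

Chhor and Knight \cite{CK} found an explicit function $R$ of $(k_1,k_2,n_1,n_2)$ such that $(\delta^*)^2\asymp p_0(1-p_0)R$ in dense graphs. Their lower bound holds for every $p_0$. Their upper bound requires $p_0\le 1/4$ and a lower bound on $p_0$, which in one of its cases reads
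\[
k_1k_2\,p_0\gtrsim \log\left(e\binom{n_1}{k_1}\binom{n_2}{k_2}\right).
\]
Their test also needs the size of the community. They pose the removal of both restrictions as open problems.

In this paper we remove both. The rate takes a different form in sparse graphs, because a statistic can have a large mean under the alternative on account of configurations that almost never occur. One must therefore decide which subgraphs the planted edges actually form.

Sections \ref{sec:prior}--\ref{sec:notation} cover earlier work, our contributions and notation. Section \ref{sec:problem} states the problem, Section \ref{sec:results} gives the results, and Section \ref{sec:discussion} discusses them. Section \ref{sec:conclusion} lists limitations and open questions. All proofs are in the appendices.

\subsection{Prior work}\label{sec:prior}

Arias-Castro and Verzelen studied the non-bipartite problem asymptotically, in dense graphs \cite{ACV} and in sparse graphs \cite{VAC}, and obtained sharp constants in many regimes. The second paper already uses subtree counts as tests, and it truncates the likelihood ratio on properties of the graph inside the community. Rotenberg, Huleihel and Shayevitz \cite{RHS} treat a bipartite community in a non-bipartite graph, with bounds that match up to logarithmic factors. Planted trees are studied in \cite{MST}, and general planted subgraphs in \cite{EH}.

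For Gaussian noise, the asymptotic detection boundary is due to Butucea and Ingster \cite{BI}, and finer risk asymptotics are given in \cite{GM}. Knight and Chhor \cite{KC} obtained the non-asymptotic Gaussian rate for all dimensions, with an adaptive test under a mild condition on the shapes. They note that the Bernoulli problem is not completely characterized. To our knowledge, \cite{CK} remains the best result for that problem.

We use several known ideas. The lower bound is a truncated second moment argument \cite{BI,VAC}, expanded in signed subgraph counts as in \cite{KWB,EH}. Expectation thresholds come from Kahn and Kalai \cite{KK}, and were used for the recovery of planted subgraphs in \cite{MNSSZ}. The analysis of our test rests on a reverse hypercontractive inequality of the kind proved by Mossel, Oleszkiewicz and Sen \cite{MOS}. Liu, van Handel and Verd\'u \cite{LHV} used such inequalities to smooth tests in proofs of converse bounds.

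\subsection{Our contributions}

\begin{enumerate}
\item We determine $\delta^*$ up to constants with no assumption on $n_1,n_2,k_1,k_2$ or $p_0\in(0,1)$ (Theorems \ref{thm:lb} and \ref{thm:ub}). In sparse graphs the rate can exceed the lower bound of \cite{CK} by a polynomial factor.
\item We attain the rate with a single test that depends only on $n_1,n_2,p_0$ and the risk level. Adaptation to the size of the community therefore costs only a constant factor.
\item We reduce the minimum defining the rate to a family of candidates whose size is polynomial in $k_1k_2$ (Theorem \ref{thm:witness}). We evaluate it in closed form for balanced graphs (Proposition \ref{prop:balanced}).
\end{enumerate}

\subsection{Notation}\label{sec:notation}

We call the vertices on the two sides \emph{rows} and \emph{columns}, and $\cK_{x_1,x_2}$ is the complete bipartite graph with $x_1$ rows and $x_2$ columns. A graph $F$ has $a_F$ rows, $b_F$ columns and $m_F$ edges; we drop the subscript when it is clear. Subgraphs are identified with nonempty edge sets, so they have no isolated vertices. The one exception is that a single vertex counts as a tree, and as a subtree of any tree containing it. Copies and embeddings preserve the sides.

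We write $x\vee y$ and $x\wedge y$ for the maximum and minimum, $x^+=x\vee0$, and $x^-=(-x)^+$. The letter $C$ denotes a constant that may change from line to line. Unless stated otherwise, constants implicit in $\lesssim$ and $\asymp$ depend only on the risk level $\eta$.

\section{Problem statement}\label{sec:problem}

Fix integers $1\le k_1\le n_1$ and $1\le k_2\le n_2$, and fix $p_0\in(0,1)$. We observe $\A\in\{0,1\}^{n_1\times n_2}$ with independent entries and mean $\bP$. Let $\Theta(\delta)$ be the set of mean matrices for which there are a set $K_1$ of $k_1$ rows and a set $K_2$ of $k_2$ columns such that $P_{ij}\ge p_0+\delta$ on $K_1\times K_2$ and $P_{ij}=p_0$ elsewhere. We test
\[
\mathrm H_0:\ P_{ij}=p_0\text{ for all }i,j\qquad\text{against}\qquad \mathrm H_1:\ \bP\in\Theta(\delta).
\]
The risk of a test $\Delta$ and the minimax risk are
\[
\cR(\Delta,\delta)=\PP_0(\Delta=1)+\sup_{\bP\in\Theta(\delta)}\PP_{\bP}(\Delta=0),\qquad \cR^*(\delta)=\inf_\Delta\cR(\Delta,\delta).
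\]
For $\eta\in(0,1)$, the minimax separation rate is $\delta^*=\inf\{\delta>0:\cR^*(\delta)\le\eta\}$. The alternative is empty when $\delta>1-p_0$. We then take the supremum to be zero, so that $\delta^*\le 1-p_0$ always.

\section{Main results}\label{sec:results}

Put
\[
q=\frac{p_0}{1-p_0},\qquad z=\frac{\delta}{1-p_0},\qquad \lambda=\frac{z^2}{q},\qquad \kappa_i=\frac{k_i^2}{n_i},\qquad \ell_i=\log\frac{n_i}{k_i}.
\]
Let $H$ contain each pair of $K_1\times K_2$ independently with probability $z$. Adding $H$ to a null graph raises the connection probability on the block to $p_0+\delta$. We call $H$ the \emph{planted graph at level $z$}.

For a graph $F$ with $a$ rows, $b$ columns and $m$ edges, define
\begin{equation}\label{eq:N}
N_F(x_1,x_2,y)=\frac{m!}{a!\,b!\,\prod_{w}\deg(w)!}\;x_1^a\,x_2^b\,y^m,
\end{equation}
where $w$ ranges over the vertices of $F$. This is the configuration-model estimate for the number of subgraphs with the degree sequence of $F$ in an $x_1\times x_2$ random graph of density $y$. Write
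\[
N^1_F=N^1_F(z)=N_F(k_1,k_2,z),\qquad N^0_F=N_F(n_1,n_2,q).
\]
Note that $(N_F^1)^2/N_F^0=N_F(\kappa_1,\kappa_2,\lambda)$. Let $\rho$ be the least $z>0$ for which some connected $F\subseteq\cK_{k_1,k_2}$ satisfies
\begin{equation}\label{eq:conditions}
N^1_{F'}(z)\ge1\quad\text{for all }F'\subseteq F,\qquad\text{and}\qquad N^1_F(z)^2\ge N^0_F.
\end{equation}
The first condition says that the first moment method does not exclude $F$ from the planted graph. The second compares the planted count with the null fluctuations. Explicitly,
\begin{equation}\label{eq:rho}
\rho=\min_{\substack{F\subseteq\cK_{k_1,k_2}\\ \text{connected}}}\left\{\max_{F'\subseteq F}N_{F'}(k_1,k_2,1)^{-1/m_{F'}}\ \vee\ \sqrt q\;N_F(\kappa_1,\kappa_2,1)^{-1/(2m_F)}\right\}.
\end{equation}
We will prove that, for all values of the parameters,
\begin{equation}\label{eq:main}
\boxed{\ \delta^*\asymp(1-p_0)\,(\rho\wedge1).\ }
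\end{equation}

\subsection{Lower bound}

\begin{theorem}\label{thm:lb}
Let $\eta\in(0,1)$. If $\delta\le1-p_0$ and $\delta<\frac{1-\eta}{8}(1-p_0)\rho$, then $\cR^*(\delta)>\eta$.
\end{theorem}

The proof conditions the planted graph on having no subgraph with a small first moment, and then computes a second moment.

\subsection{Upper bound}

For $F\subseteq\cK_{n_1,n_2}$, let $\chi_F(\A)=\prod_{e\in F}(A_e-p_0)/(1-p_0)$, and define the polynomial
\[
f(\A)=\sum_{F\subseteq\cK_{n_1,n_2}}\frac{4^{-m_F}}{\sqrt{N_F^0}}\;\chi_F(\A).
\]
Obtain $\A^\circ$ from $\A$ by replacing each entry, independently with probability $1/2$, by a fresh $\mathrm{Bernoulli}(p_0)$ variable. Our \emph{smoothed subgraph count test} is
\begin{equation}\label{eq:test}
\Delta^*=\one\{t>1/\eta\},\qquad t=\EE\big[f(\A^\circ)^2\,\big|\,\A\big].
\end{equation}
It is a deterministic function of $\A$, and it does not involve $k_1$, $k_2$ or $\delta$.

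\begin{theorem}\label{thm:ub}
For each $\eta\in(0,1)$ there is a constant $C_\eta$, depending only on $\eta$, such that $\cR(\Delta^*,\delta)<\eta$ whenever $\delta\ge C_\eta(1-p_0)\rho$.
\end{theorem}

Theorems \ref{thm:lb} and \ref{thm:ub} give \eqref{eq:main}.

\subsection{Simplification of the rate}\label{sec:witness}

Only a small family of graphs matters in \eqref{eq:rho}. For a tree $T$, put
\[
U_T(x_1,x_2,y)=\frac{x_1^{a_T}x_2^{b_T}y^{m_T}}{\prod_w\deg(w)!},\qquad U_T=U_T(k_1,k_2,z),\qquad U_T^0=U_T(n_1,n_2,q).
\]
Given $M\ge2$, we define three kinds of \emph{$M$-witness at level $z$}.

A \emph{tree witness} is a tree $T\subseteq\cK_{k_1,k_2}$ with $m\ge1$ edges such that $U_T^2\ge M^mU_T^0$, and $U_{T'}\ge M^m$ for every subtree $T'$ with at least one edge.

A \emph{row witness} consists of a tree $T$ and positive integers $c,d,s$. It represents $c$ disjoint copies of $T$, together with $s$ further rows, each joined to $d$ of the $x=cb_T$ columns of these copies. With $u=k_1(xz)^d/d!$ and $v=n_1(xq)^d/d!$, we require:
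\begin{itemize}
\item[(W1)] either $T$ is a single column and $c=k_2$, or $m_T\ge1$ and $U_{T'}\ge M^{m_T}c$ for every subtree $T'$;
\item[(W2)] $d\le x$, $\ s\le\lceil k_1/4\rceil$ and $u\ge M^ds$;
\item[(W3)] $\big(u^2/(sv)\big)^s\ge M^{sd+c(m_T+1)}\,(U_T^0/c)^c$.
\end{itemize}
A \emph{column witness} is defined by exchanging the two sides. Let $\rho_M$ be the least level $z\le1$ at which an $M$-witness exists, with $\rho_M=1$ if there is none.

\begin{theorem}\label{thm:witness}
There is an absolute constant $M_0$ such that $\rho\wedge1\asymp\rho_M$ for every $M\ge M_0$, with implicit constants depending only on $M$.
\end{theorem}

The tree in any witness has at most $\log_M(k_1k_2)$ edges, and there are at most $C^m$ trees with $m$ edges. Hence $\delta^*$ can be evaluated, up to constants, by solving a number of monomial inequalities in $z$ that is polynomial in $k_1k_2$.

\section{Discussion}\label{sec:discussion}

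\subsection{Discussion of the proposed test}

Thresholding $f(\A)$ itself would require $f$ to concentrate under the alternative, which is delicate for high-degree polynomials of sparse graphs. Squaring and smoothing avoid this. Conditionally on the planted edges, reverse hypercontractivity bounds $\EE[1/t]$ in terms of the \emph{mean} of $f(\A^\circ)$, with a constant independent of $p_0$. The problem is thereby reduced to counting subgraphs of the planted graph.

The remaining difficulty is that the first condition in \eqref{eq:conditions} does not guarantee that $F$ appears. A spanning path, for instance, needs an extra logarithmic factor in the density. Most of the proof consists in replacing an arbitrary $F$ by a witness, which does appear with high probability.

The three tests of \cite{CK} have counterparts among the witnesses. A single edge plays the role of the total degree test, a star that of the truncated degree test, and a row or column witness built on a single vertex that of the max truncated degree test. The other witnesses have no counterpart there.

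\subsection{Comparison with existing results}

Our proofs do not use the results of \cite{CK}. Under the density assumption of that paper, their formula and \eqref{eq:main} describe the same quantity $\delta^*$. The balanced case shows what changes without the assumption.

\begin{proposition}\label{prop:balanced}
Let $n_1=n_2=n$, $k_1=k_2=k$ and $\ell=\log(en/k)$. For every $p_0\in(0,1)$,
\[
\frac{\delta^*}{1-p_0}\asymp 1\ \wedge\ \min_{1\le m<2k}\left\{k^{-1-\frac1m}\vee\sqrt q\,\Big(\frac n{k^2}\Big)^{\frac12+\frac1{2m}}\right\}\ \wedge\ \frac1k\left\{1\vee\frac{\ell}{\log\big(1+\sqrt{\ell/(kq)}\big)}\right\}.
\]
\end{proposition}

The term with index $m$ corresponds to counting paths with $m$ edges, and $m=1$ is the total degree. The last term corresponds to scanning. It has the dense-graph order $\sqrt{q\ell/k}$ when $kq\ge\ell$.

For example, if $2\le k\le\sqrt n$ and $p_0=n^{-1-1/m}$ for an integer $m<2k$, then $\delta^*\asymp k^{-1-1/m}$. Taking $k=n^{1/4}$ and $p_0=n^{-3/2}$ gives $\delta^*\asymp n^{-3/8}$, whereas the lower bound of \cite{CK} is of order $n^{-7/8}\sqrt{\log n}$. Their formula therefore does not extend to all densities.

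\section{Conclusion, limitations, and open problems}\label{sec:conclusion}

We have determined the minimax separation rate for all dimensions and densities, and attained it without knowledge of the community size. Three limitations remain.

\medskip\noindent\textbf{Form of the rate.} For general dimensions, the rate is a finite minimum rather than a closed form. The constants are not sharp, unlike those of \cite{ACV,VAC} in the regimes covered there.

\medskip\noindent\textbf{Unknown $p_0$.} The test uses $p_0$. We have not determined the rate when $p_0$ is unknown.

\medskip\noindent\textbf{Computation.} Theorem \ref{thm:witness} concerns the evaluation of the rate. The statistic $t$ is a sum of exponentially many terms, and we make no claim about polynomial-time tests.

\begin{thebibliography}{99}
\bibitem{ACV} E. Arias-Castro and N. Verzelen. Community detection in dense random networks. \emph{Ann. Statist.} 42 (2014).
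\bibitem{BI} C. Butucea and Yu. I. Ingster. Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli} 19 (2013).
\bibitem{CK} J. Chhor and P. Knight. Optimal community detection in dense bipartite graphs. arXiv:2505.18372 (2025).
\bibitem{EH} D. Elimelech and W. Huleihel. Detecting arbitrary planted subgraphs in random graphs. arXiv:2503.19069 (2025).
\bibitem{GM} S. Goswami and R. Mukherjee. Sharp minimax risks and phase transitions in sparse submatrix detection. arXiv:2605.31583 (2026).
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. \emph{Random Graphs}. Wiley (2000).
\bibitem{KK} J. Kahn and G. Kalai. Thresholds and expectation thresholds. \emph{Combin. Probab. Comput.} 16 (2007).
\bibitem{KC} P. Knight and J. Chhor. Minimax optimal submatrix detection: Sharp non-asymptotic rates. arXiv:2605.09569 (2026).
\bibitem{KWB} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. arXiv:1907.11636 (2019).
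\bibitem{LHV} J. Liu, R. van Handel and S. Verd\'u. Second-order converses via reverse hypercontractivity. arXiv:1812.10129 (2018).
\bibitem{MST} L. Massouli\'e, L. Stephan and D. Towsley. Planting trees in graphs, and finding them back. arXiv:1811.01800 (2018).
\bibitem{MNSSZ} E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun and I. Zadik. Sharp thresholds in inference of planted subgraphs. arXiv:2302.14830 (2023).
\bibitem{MOS} E. Mossel, K. Oleszkiewicz and A. Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{RHS} A. Rotenberg, W. Huleihel and O. Shayevitz. Planted bipartite graph detection. arXiv:2302.03658 (2023).
\bibitem{VAC} N. Verzelen and E. Arias-Castro. Community detection in sparse random networks. \emph{Ann. Appl. Probab.} 25 (2015).
\end{thebibliography}

\appendix

\section{Proofs for lower bound}

\subsection{Counting estimates}

The following estimates are used in both bounds.

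\begin{lemma}\label{lem:count}
Below, $a,b,m$ are the numbers of rows, columns and edges of $F$.
\begin{enumerate}
\item[(a)] For positive integers $x_1,x_2,m$, the sum of $1/N_F(x_1,x_2,1)$ over all $F\subseteq\cK_{x_1,x_2}$ with $m$ edges is at most $4^{m-1}$.
\item[(b)] If $F$ is a tree with $m\ge1$, then $U_F(x_1,x_2,y)\le N_F(x_1,x_2,y)\le2^mU_F(x_1,x_2,y)$.
\item[(c)] Let $S$ be a set of rows of $F$, of which $a_d$ have degree $d$. Suppose that deleting $S$ leaves a forest with components $T_1,\dots,T_c$, some of which may be single columns. Then
\[
N_F(x_1,x_2,y)\le 8^m\,\frac{\prod_iU_{T_i}(x_1,x_2,y)}{c!}\,\prod_d\frac{\big(x_1(by)^d/d!\big)^{a_d}}{a_d!}.
\]
\item[(d)] $\log N_F(x_1,x_2,y)\le4m+a\log(x_1/a)+b\log(x_2/b)+m\log(aby/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Listed in the order of the vertex labels, the row degrees and the column degrees are two compositions of $m$. There are $4^{m-1}$ such pairs. Given a pair, there are at most $x_1^ax_2^b/(a!\,b!)$ choices of vertices. On these vertices, each graph arises from $\prod_w\deg(w)!$ of the $m!$ matchings of row half-edges to column half-edges. So each pair contributes at most $1$.

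(b) Here $a+b=m+1$, so $m!/(a!\,b!)=\binom{m+1}{a}/(m+1)\in[1,2^m]$.

(c) Let the forest have $a_0$ rows and $m_0$ edges, and put $m_1=m-m_0$. Write the degree of a column $w$ as $\deg_0(w)+\deg_1(w)$, where $\deg_1$ counts edges to $S$. Multiply the inequalities
\begin{gather*}
m!\le2^mm_0!\,m_1!,\qquad a!\ge a_0!\prod_da_d!,\qquad \deg(w)!\ge\deg_0(w)!\deg_1(w)!,\\
\frac{m_1!}{\prod_w\deg_1(w)!}\le b^{m_1},\qquad \frac{m_0!}{a_0!\,b!}\le\frac{2^{a_0+b}}{c!}\le\frac{4^m}{c!}.
\end{gather*}
The last one uses $m_0+c=a_0+b$.

(d) Use $(j/e)^j\le j!\le j^j$. By convexity, the product of the row factorials is at least $(m/(ea))^m$, and that of the column factorials is at least $(m/(eb))^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lb}}

Put $\eps=(1-\eta)/8$, so that $z/\eps<\rho$. Choose $K_1$ and $K_2$ uniformly, and add the planted graph $H$ at level $z$ to a null graph. The resulting law $\PP_\pi$ is a mixture of laws in $\Theta(\delta)$, so $\cR^*(\delta)\ge1-\mathrm{TV}(\PP_0,\PP_\pi)$.

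Let $\cE$ be the event that $N_F^1(z/\eps)\ge1$ for every $F\subseteq H$. A graph violating this has $z^m<\eps^m/N_F(k_1,k_2,1)$. By a union bound and Lemma \ref{lem:count}(a),
\[
\PP(\cE^c)\le\sum_{m\ge1}4^{m-1}\eps^m\le2\eps.
\]
Let $\widetilde\PP$ be the law of $\A$ given $\cE$. Then $\mathrm{TV}(\PP_\pi,\widetilde\PP)\le2\eps$.

Given $H$, the likelihood ratio with respect to $\PP_0$ is $\prod_{e\in H}(A_e/p_0)=1+\sum_{F\subseteq H}q^{-m_F}\chi_F$. Under $\PP_0$, the $\chi_F$ are centered and orthogonal, with $\EE_0\chi_F^2=q^{m_F}$. Hence
\[
\chi^2(\widetilde\PP,\PP_0)=\sum_F\PP(F\subseteq H\mid\cE)^2q^{-m_F}\le\PP(\cE)^{-2}\sum_{F\in\mathcal F}\omega(F),\qquad
\omega(F)=\Big(\frac{k_1}{n_1}\Big)^{2a}\Big(\frac{k_2}{n_2}\Big)^{2b}\lambda^m.
\]
Here $\mathcal F$ is the set of $F\subseteq\cK_{n_1,n_2}$ with $a\le k_1$ and $b\le k_2$ that satisfy the first condition in \eqref{eq:conditions} at level $z/\eps$.

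A connected $F\in\mathcal F$ must violate the second condition at that level, because $z/\eps<\rho$. For such $F$,
\[
\omega(F)=\frac{N_F^1(z)^2}{N_F^0}\cdot\frac1{N_F(n_1,n_2,1)}\le\frac{\eps^{2m}}{N_F(n_1,n_2,1)}.
\]
By Lemma \ref{lem:count}(a), the connected members of $\mathcal F$ have total weight at most $2\eps^2$. The weight $\omega$ is multiplicative over components, and the components of a member of $\mathcal F$ belong to $\mathcal F$. Therefore
\[
\chi^2(\widetilde\PP,\PP_0)\le(4/3)^2\big(e^{2\eps^2}-1\big)\le4\eps^2.
\]
Thus $\mathrm{TV}(\widetilde\PP,\PP_0)\le\eps$, and $\cR^*(\delta)\ge1-3\eps>\eta$. \qed

\section{Proofs for upper bound}

For a set of edges $H$, define the increasing function
\[
Z(H)=\sum_{F\subseteq H}\frac{8^{-m_F}}{\sqrt{N_F^0}}.
\]
The upper bound rests on three statements.

\begin{proposition}\label{prop:test}
We have $\EE_0t\le1/12$. If $A_e=1$ on a fixed nonempty set $H$ and the other entries are independent $\mathrm{Bernoulli}(p_0)$, then $\EE[1/t]\le Z(H)^{-2}$.
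\end{proposition}

\begin{proposition}\label{prop:embed}
For each $\eps\in(0,1)$ there is $M(\eps)$ with the following property. If $M\ge M(\eps)$ and an $M$-witness exists at level $z\le1$, then the planted graph at level $z$ satisfies $\PP(Z(H)\ge1/\eps)\ge1-\eps$.
\end{proposition}

\begin{proposition}\label{prop:reduce}
For each $M\ge2$ there is $L=L(M)\ge1$ such that, if $z=L\rho\le1$, an $M$-witness exists at level $z$.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:ub} and \ref{thm:witness}}

Suppose that $M\ge M(\eta/2)$ and that an $M$-witness exists at a level $z\le1$. Let $\delta\ge(1-p_0)z$ and $\bP\in\Theta(\delta)$. Under $\PP_{\bP}$, the observation is the union of a null graph and an independent set $H^*$ that contains each pair independently with probability $(P_{ij}-p_0)/(1-p_0)$. We can couple $H^*$ to contain a planted graph at level $z$.

By Proposition \ref{prop:embed}, $Z(H^*)\ge2/\eta$ with probability at least $1-\eta/2$. Given such an $H^*$, Proposition \ref{prop:test} and Markov's inequality give $\PP(t\le1/\eta)\le\eta/4$. The type I error is at most $\eta/12$. Hence
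\begin{equation}\label{eq:risk}
\cR(\Delta^*,\delta)\le\eta/12+\eta/2+\eta/4<\eta.
\end{equation}
Together with Proposition \ref{prop:reduce}, this proves Theorem \ref{thm:ub} with $C_\eta=L(M(\eta/2))$. (When $\delta>1-p_0$, only the type I error is involved.)

For Theorem \ref{thm:witness}, take $M_0=M(1/4)$. Proposition \ref{prop:reduce} gives $\rho_M\le L(\rho\wedge1)$. Conversely, if a witness exists at level $z\le1$, then \eqref{eq:risk} and Theorem \ref{thm:lb} with $\eta=1/2$ force $z\ge\rho/16$. \qed

\subsection{Analysis of the smoothed subgraph count test}

Let $\cT$ be the operator that resamples each coordinate of a $\mathrm{Bernoulli}(p_0)$ product space with probability $1/2$. The next lemma is a reverse hypercontractive inequality in the sense of \cite{MOS}. We include a proof of the case we need.

\begin{lemma}\label{lem:reverse}
If $g\ge0$ and $\EE g>0$, then $\EE[1/\cT(g^2)]\le(\EE g)^{-2}$.
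\end{lemma}

\begin{proof}
By continuity we may assume $g>0$. For one coordinate, normalize so that $\EE g^2=1$. Then
\[
\frac1{\cT(g^2)}=\frac2{1+g^2}=1-\frac{g^2-1}2+\frac{(g^2-1)^2}{2(1+g^2)}\le1-\frac{g^2-1}2+(g-1)^2.
\]
The expectation of the right side is $3-2\EE g$, which is at most $(\EE g)^{-2}$.

In general, write $\cT=\cT_1\cT'$, where $\cT_1$ acts on the first coordinate, and let $\EE_1$ average over that coordinate. The one-coordinate case and Minkowski's inequality give
\[
\EE_1\frac1{\cT_1\cT'(g^2)}\le\Big(\EE_1\sqrt{\cT'(g^2)}\Big)^{-2}\le\frac1{\cT'\big((\EE_1g)^2\big)}.
\]
Conclude by induction, applied to $\EE_1g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Under the null, $\A^\circ$ has the same law as $\A$. By orthogonality and Lemma \ref{lem:count}(a),
\[
\EE_0t=\sum_F\frac{16^{-m_F}}{N_F(n_1,n_2,1)}\le\sum_{m\ge1}16^{-m}4^{m-1}=\frac1{12}.
\]
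Now fix $H$. The entries of $\A^\circ$ in $H$ are independent of $\A$ and of the other entries of $\A^\circ$. Let $g$ be the absolute value of the average of $f(\A^\circ)$ over these entries, viewed as a function of the entries outside $H$. Jensen's inequality gives $t\ge\cT(g^2)$, where the right side is evaluated at the entries of $\A$ outside $H$.

Moreover, $\EE\chi_F(\A^\circ)=2^{-m_F}\one\{F\subseteq H\}$. Thus $\EE g\ge\EE f(\A^\circ)=Z(H)$, and Lemma \ref{lem:reverse} applies.
\end{proof}

\subsection{Witnesses appear in the planted graph}

The first lemma is a version, uniform in the size of the tree, of the standard second moment argument for subgraph counts \cite[Chapter 3]{JLR}.

\begin{lemma}\label{lem:trees}
Let $T\subseteq\cK_{k_1,k_2}$ be a tree with $m\ge1$ edges. Let $X$ be the number of copies of $T$ in the planted graph. Let $Y$ be the number of ordered pairs of these copies that share a vertex, equal pairs included. There is an absolute constant $C$ such that $\EE X\ge C^{-m}U_T$ and, for every $V\ge m$:
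\begin{enumerate}
\item[(i)] if $U_{T'}\ge V$ for all subtrees with at least one edge, then $\operatorname{Var}X\le C^m(\EE X)^2/V$;
\item[(ii)] if $U_{T'}\ge V$ for all subtrees, then $\EE Y\le C^m(\EE X)^2/V$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of $T$ is determined by the image of a root and an ordering of the children of each vertex. So there are at most $m\prod_w\deg(w)!$ automorphisms. The falling factorial satisfies $(k)_a\ge(k/e)^a$. This gives the bound on $\EE X$.

Fix a copy $T_1$ in $\cK_{k_1,k_2}$, and let $T_2$ be a uniformly random copy. Splitting pairs of copies according to their intersection gives
\[
\frac{\EE Y}{(\EE X)^2}\le\sum_{D}\PP(D\subseteq T_2)\,z^{-m_D},
\]
where $D$ ranges over the nonempty unions of disjoint subtrees of $T_1$. The same bound holds for $\operatorname{Var}X/(\EE X)^2$, with the sum restricted to those $D$ that have no isolated vertex. There are at most $2^{2m+1}$ terms.

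Let $D$ have components $D_1,\dots,D_c$. To embed $D$ in $T$, choose its image, then the image of a root in each component, then orderings of children. This gives at most $2^{2m+1}m^c\prod_w\deg_D(w)!$ embeddings. Dividing by $(k_1)_{a_D}(k_2)_{b_D}$, we obtain
\[
\PP(D\subseteq T_2)\,z^{-m_D}\le C^m\prod_{i=1}^c\frac m{U_{D_i}}\le C^m\,\frac mV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
For each $\eps\in(0,1)$ there is a constant $C$ with the following property. Join $k'\ge k_1/2$ rows to $x$ columns independently with probability $z$. Let $1\le d\le x$ and $1\le s\le\lceil k_1/4\rceil$, and suppose that $u=k_1(xz)^d/d!\ge C^ds$. Then, with probability at least $1-\eps$, there are at least $(u/(C^ds))^s$ ways to choose $s$ rows and $d$ edges at each of them.
\end{lemma}

\begin{proof}
Put $y=xz/d$, so that $u\le k_1(ey)^d$.

Suppose that $y\ge8/\eps$. By Chebyshev's inequality, a row has degree below $xz/2$ with probability at most $\eps/2$. By Markov's inequality, with probability at least $1-\eps$, more than $k'/2\ge k_1/4$ rows have degree at least $xz/2$. Each of these offers at least $(y/2)^d$ choices, which gives at least $(k_1/(4s))^s(y/2)^{ds}$ choices in total.

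Suppose that $y<8/\eps$. Split the columns into $d$ groups of size at least $x/(2d)$. A row has an edge into every group with probability at least $(1-e^{-y/2})^d$. So the number $W$ of rows of degree at least $d$ is binomial with mean at least $u/C_1^d$, where $C_1$ depends only on $\eps$. For large $C$ this mean is at least $4s/\eps$. Then $W\ge\EE W/2$ with probability at least $1-\eps$, and there are at least $\binom Ws\ge(W/s)^s$ choices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embed}]
In this proof $C$ depends only on $\eps$, and $M$ is large in terms of $\eps$.

For a tree witness, Lemma \ref{lem:trees}(i) gives $X\ge\EE X/2$ with probability at least $1-\eps$. On this event, Lemma \ref{lem:count}(b) yields
\[
Z(H)\ge C^{-m}U_T/\sqrt{U_T^0}\ge(\sqrt M/C)^m\ge1/\eps.
\]

Now take a row witness; column witnesses are symmetric. We first find $c$ disjoint copies of $T$. If $T$ is a single column, take all the columns of $K_2$.

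Otherwise (W1) gives $k_1\wedge k_2\ge M^{m_T}$, and we apply Lemma \ref{lem:trees} to $\lfloor k_1/2\rfloor$ of the rows of $K_1$. This divides each $U_{T'}$ by at most $3^{m_T}$. With probability at least $1-\eps/2$, we have $X\ge\EE X/2$ and $Y\le(\EE X)^2/(4c)$. By Tur\'an's theorem, a graph with $X$ vertices and average degree $Y/X-1$ has an independent set of size at least $X^2/Y$. So there are at least $X^2/Y\ge c$ disjoint copies, and we fix $c$ of them.

In both cases, at least $k_1/2$ rows have not been examined. Apply Lemma \ref{lem:rows} to these rows and the $x$ columns of the copies. With probability at least $1-\eps/2$, this produces at least $(u/(C^ds))^s$ distinct subgraphs $F\subseteq H$, each with $m=sd+cm_T$ edges. By Lemma \ref{lem:count}(c), each of them satisfies
\[
N_F^0\le8^m\,(eU_T^0/c)^c\,(ev/s)^s.
\]
When $T$ is a single column, $F$ may use only $b\le k_2$ columns. The bound still holds, because $n_2^b/b!\le(en_2/k_2)^{k_2}$. Hence (W3) gives
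\[
Z(H)^2\ge C^{-(m+c)}\Big(\frac{u^2}{sv}\Big)^s\Big(\frac c{U_T^0}\Big)^c\ge(M/C)^{m+c}\ge\eps^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:reduce} when $k_1z\ge1$ and $k_2z\ge1$}

In this subsection and the next, $F$ attains the minimum in \eqref{eq:rho} and $z=L\rho\le1$. Thus
\begin{equation}\label{eq:surplus}
N^1_{F'}\ge L^{m_{F'}}\quad\text{for all }F'\subseteq F,\qquad (N_F^1)^2\ge L^{2m_F}N_F^0.
\end{equation}
Define
\[
\Phi_1(a,b,m)=a\log\frac{k_1}a+b\log\frac{k_2}b+m\log\frac{abz}m,\qquad
\Phi_2(a,b,m)=a\log\frac{\kappa_1}a+b\log\frac{\kappa_2}b+m\log\frac{ab\lambda}m.
\]
The assumption that $k_1z$ and $k_2z$ are at least $1$ allows us to round degrees to integers.

\begin{lemma}\label{lem:round}
Let $j,D\ge1$, $D'>0$ and $\omega,\Lambda\ge0$, and suppose that $\omega+j\log(D/j)\ge\Lambda j$. Then some $d\in\{\lfloor j\rfloor,\lceil j\rceil\}$ satisfies
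\[
\omega+d\log(D/d)\ge(\Lambda/2-3)j,\qquad d\log(D'/d)\ge j\log(D'/j)-2j.
\]
\end{lemma}

\begin{proof}
Take $d=\lceil j\rceil$ if $D'\ge j$, and $d=\lfloor j\rfloor$ otherwise. Then $d\log(D'/j)\ge j\log(D'/j)$ and $d\log(j/d)\ge-2j$, which gives the second inequality. For the first, if $d\ge j$, use in addition $(d-j)\log(D/j)\ge-j$. If $d<j$, the left side is at least $(d/j)(\omega+j\log(D/j))\ge\Lambda j/2$.
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $z\le1$ and $k_1z,k_2z\ge1$. Let $1\le a\le k_1$, $1\le b\le k_2$ and $a\vee b\le m\le ab$ be real numbers, and put $\tau=(a/k_1)\vee(b/k_2)$. If
\[
\Phi_i(a,b,m)+(m-a-b)\log(1/\tau)\ge\Lambda m\qquad(i=1,2)
\]
with $\Lambda$ large enough in terms of $M$, then an $M$-witness exists at level $z$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\tau=b/k_2$. Put $\sigma=a/\tau\in[1,k_1]$ and $j=m/a\in[1,k_2]$, so that $\sigma j\ge k_2$. After division by $a$, the hypotheses read
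\begin{equation}\label{eq:scaled}
\log\frac{k_1}\sigma+j\log\frac{k_2z}j\ge\Lambda j,\qquad
\log\frac{\kappa_1}\sigma+j\log\frac{k_2\lambda}j\ge\Lambda j+\frac{k_2\ell_2}\sigma.
\end{equation}
Let $s=\lceil\sigma\rceil\wedge\lceil k_1/4\rceil$. We claim that \eqref{eq:scaled} holds with $(\sigma,j,\Lambda)$ replaced by $(s,j',\Lambda-3)$, for some $j'\in[1,k_2]$ with $sj'\ge k_2$. If $s\ge\sigma$, take $j'=j$ and use $s\le2\sigma$.

Otherwise $k_1/4\le s<\sigma\le k_1$, and we take $j'=j\sigma/s\le4j$. The first inequality in \eqref{eq:scaled} gives $\log(k_2z/j')\ge\Lambda-\log16$. This proves the new first inequality, and it shows that $j'\le k_2$. The new second inequality follows from $sj'=\sigma j$, $j'\le4j$, and
\[
s\log(\kappa_1/s)\ge-\sigma\ell_1\ge\sigma\log(\kappa_1/\sigma)-\sigma\log4.
\]

Now round $j'$ to an integer $d\le k_2\wedge2j'$ by Lemma \ref{lem:round}, with $\omega=\log(k_1/s)$, $D=k_2z$ and $D'=k_2\lambda$. Let $T$ be a single column and $c=k_2$. Then $u\ge k_1(k_2z/d)^d$, $u^2/v\ge\kappa_1(k_2\lambda/d)^d$ and $U_T^0/c=e^{\ell_2}$. Since $sd+k_2\le3sj'$, conditions (W2) and (W3) hold for large $\Lambda$.
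\end{proof}

Let $F$ have $a$ rows, $b$ columns and $m$ edges. By \eqref{eq:surplus} and Lemma \ref{lem:count}(d), we have $\Phi_i(a,b,m)\ge\Lambda m$ for $i=1,2$, with $\Lambda=\log L-4$. If $F$ has a cycle, then $m\ge a+b$ and Lemma \ref{lem:large} applies.

So suppose that $F$ is a tree and, by symmetry, that $a\ge b$. Put $j=a/b$, $D_i=k_iz$, and
\[
\alpha_1=j\log(D_1/j)+\log D_2,\qquad \alpha_2=j\log(\kappa_1\lambda/j)+\log(\kappa_2\lambda).
\]
Since $m=a+b-1$ and $ab/m\le b$, we have
\begin{equation}\label{eq:alpha}
b\alpha_1+\log(1/z)\ge\Lambda m,\qquad b\alpha_2+\log(1/\lambda)\ge\Lambda m.
\end{equation}

\medskip\noindent\underline{Case 1:} $b=1$ or $\lambda\le1$. Dividing \eqref{eq:alpha} by $b$ gives
\[
\log k_2+j\log(D_1/j)\ge\Lambda j,\qquad \log\kappa_2+j\log(\kappa_1\lambda/j)\ge\Lambda j.
\]
By Lemma \ref{lem:round}, there is an integer $d\le k_1$ with $\Phi_i(d,1,d)\ge\Lambda'd$ for $i=1,2$, where $\Lambda'=\Lambda/4-2$. If $\log k_2\le\Lambda'd/2$, Lemma \ref{lem:large} applies to $(d,1,d)$.

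Otherwise, let $T$ be a column joined to $d$ rows. The concave function $i\mapsto\log k_2+i\log(D_1/i)$ is at least $\Lambda'd/2$ at both ends of $[0,d]$. It bounds $\log U_{T'}$ from below for the substar $T'$ with $i$ edges. Also, $\log(U_T^2/U_T^0)\ge\Phi_2(d,1,d)$. So $T$ is a tree witness.

\medskip\noindent\underline{Case 2:} $b\ge2$ and $\lambda>1$. Here $m+1=a+b\le ab$. Replacing $m$ by $m+1$ lowers $\Phi_1$ by at most $1+\log(1/z)$ and $\Phi_2$ by at most $1$. So Lemma \ref{lem:large} applies to $(a,b,m+1)$ if $\log(1/z)\le\Lambda m/2$.

Otherwise, let $T$ be a path through $b$ columns and $b-1$ rows, with the other $a-b+1$ rows attached to the columns as leaves, as evenly as possible. Its rows have degree at most $2$, and its columns have degree at most $j+2\le3j$. Let $T'$ be a subtree with $a'$ rows, $b'$ columns and at least one edge. Since $b'\log j\le a$, the product of its degree factorials is at most $j^{a'}e^{3m}$. Hence
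\[
\log U_{T'}\ge\log(1/z)+a'\log(D_1/j)+b'\log D_2-3m.
\]
If $D_1\ge j$, this is at least $\log(1/z)-3m$. If $D_1<j$, then $a'\le(j+2)b'$ and $D_1\ge1$ show that it is at least $\log(1/z)+b'\alpha_1-5m$, which is affine in $b'\in[0,b]$. In either case, \eqref{eq:alpha} gives $\log U_{T'}\ge(\Lambda/2-5)m$.

The same bound on the factorials gives $\log(U_T^2/U_T^0)\ge b\alpha_2+\log(1/\lambda)-3m\ge(\Lambda-3)m$. So $T$ is a tree witness. \qed

\subsection{Proof of Proposition \ref{prop:reduce} when $k_1z\le1$ or $k_2z\le1$}

By symmetry, assume that $k_2z\le1$. Suppose, for a contradiction, that there is no $M$-witness at level $z$. We will split $F$ into well-behaved trees and some remaining rows, and conclude that $F$ itself is a tree witness. Put
\[
r=z/q,\qquad \mu_d=k_1z^d/d!,\qquad g_d=d\log r-\ell_1,\qquad G_d=\log(1+e^{g_d}).
\]
A row of degree $d$, with its edges, contributes $g_d$ to $\log(N^1_F/N^0_F)$. We call $g_d$ its \emph{gain}.

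A \emph{unit} is a subtree $T$ of $F$ that has at least one column and contains all edges of $F$ at each of its rows. For $\Gamma\ge1$, it is \emph{$\Gamma$-stable} if $U_T\le\Gamma^{m_T}U_{T'}$ for every subtree $T'$. Its \emph{cost} is
\[
\Psi_T=1+m_T+\log(U_T^0/U_T).
\]
A single column is a $1$-stable unit of cost $1+\ell_2$. In the next two lemmas, $C$ depends only on $M$ and $\Gamma$, and $L$ is large in terms of $M$ and $\Gamma$.

\begin{lemma}\label{lem:unit}
Let $T$ be a $\Gamma$-stable unit. Put $c_T=\lfloor U_T/(\Gamma M)^{m_T}\rfloor$ and $x_T=c_Tb_T$. Then $\Psi_T\ge1+m_T$, $\ 1\le x_T\le k_2$, and
\[
\mu_d\,x_T^{d-1}\le C^d\Big(1+\frac{\Psi_T}{b_TG_d}\Big)\qquad\text{for }1\le d\le x_T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:surplus} and Lemma \ref{lem:count}(b), $U_T\ge(L/2)^{m_T}$. So $c_T\ge1$, and $(T,c_T)$ satisfies (W1). Applied to a single column, (W1) gives $k_2\ge M^{m_T}c_T\ge x_T$. If $U_T>U_T^0$, then $m_T\ge1$ and $T$ is a tree witness, which is excluded. Hence $\Psi_T\ge1+m_T$.

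Take $c=c_T$, so that $u=\mu_dx_T^d\le k_1$ and $u/v=e^{g_d}$. We have $U_T^0/c\le2(\Gamma M)^{m_T}U_T^0/U_T$. So the right side of (W3) is at most $M^{sd}\exp(C_1c\Psi_T)$, for some $C_1\ge1$ depending on $M$ and $\Gamma$. Suppose that
\begin{equation}\label{eq:toolarge}
u>(eM)^d\big(1+2C_1c\Psi_T/G_d\big),
\end{equation}
and let $s=\lfloor u(1\wedge e^{g_d})/(eM)^d\rfloor$. Since $G_d\le e^{g_d}$, we have $s\ge1$. Condition (W2) holds, and $u^2/(sv)\ge M^de^{1+g_d^+}$. Finally, $(1\wedge e^{g_d})(1+g_d^+)\ge G_d$, so
\[
s(1+g_d^+)\ge\frac{uG_d}{2(eM)^d}\ge C_1c\Psi_T.
\]
Thus (W3) holds and we have a row witness. Hence \eqref{eq:toolarge} is false, and dividing by $x_T$ gives the result.
\end{proof}

\begin{lemma}\label{lem:key}
Let $Q\subseteq F$ be connected, with $b$ columns and $m\ge1$ edges. Suppose that $Q$ consists of disjoint $\Gamma$-stable units $T_1,\dots,T_c$, which contain all its columns, and a set $S$ of further rows, of which $a_d$ have degree $d$. Put
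\[
\Psi=\sum_i\Psi_{T_i},\qquad \Omega=\max_{0\le j_d\le a_d}\ \prod_d\frac{(b+\Psi/G_d)^{j_d}}{j_d!}.
\]
\begin{enumerate}
\item[(i)] If $Q$ has a cycle, then $N_Q^1\le C^m\Omega$.
\item[(ii)] If $Q$ is a tree, then $U_Q\le C^m\Omega\,U_{Q'}$ for every subtree $Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We abbreviate the subscript $T_i$ to $i$.

\emph{A common scale.} Put
\[
\xi_i=1\vee\frac{b\Psi_i}{2b_i\Psi},\qquad J=\{i:\xi_i=1\},\qquad x_*=\max_i\frac{x_i}{\xi_i}\le k_2.
\]
Then $\prod_i\xi_i\le e^b$. A unit outside $J$ has $b_i<b\Psi_i/(2\Psi)$, so the units in $J$ contain at least $b/2$ columns.

We claim that $x_*\ge b$. If not, then $x_i<b$ for all $i\in J$. None of these units is then a single column, and each has $U_i\le(\Gamma M)^{m_i}b$. Their union is a subgraph of $F$ with $m'\ge b/2$ edges. By \eqref{eq:surplus} and Lemma \ref{lem:count}(c),
\[
L^{m'}\le(8\Gamma M)^{m'}\,b^{|J|}/|J|!\le(8e^2\Gamma M)^{m'},
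\]
which is false for large $L$. This proves the claim.

Next, $U_i\le2(\Gamma M)^{m_i}\xi_ix_*$ for each $i$. Therefore
\begin{equation}\label{eq:unitsum}
\prod_{i\in I}U_i\le C^mx_*^{|I|}\qquad\text{for every set $I$ of units.}
\end{equation}
Moreover,
\begin{equation}\label{eq:scale}
b\,\mu_d\,x_*^{d-1}\le C^d(b+\Psi/G_d)\qquad\text{for }1\le d\le b.
\end{equation}
For $d=1$, this is Lemma \ref{lem:unit} for a unit in $J$. For $d\ge2$, apply that lemma to a unit attaining $x_*$. Such a unit has $x_i\ge b\ge d$, $\ x_*^{d-1}\le x_i^{d-1}/\xi_i$ and $\Psi_i/b_i\le2\xi_i\Psi/b$.

\emph{Proof of (i).} Let $h=\sum_d(d-1)a_d$. The number of edges of $Q$ minus its number of vertices is $h-c$, so $h\ge c$. Lemma \ref{lem:count}(c), \eqref{eq:unitsum}, \eqref{eq:scale} and $1/c!\le e^b/b^c$ give
\[
N_Q^1\le C^m\Big(\frac{x_*}b\Big)^c\prod_d\frac{(\mu_db^d)^{a_d}}{a_d!}\le C^m\Big(\frac{x_*}b\Big)^{c-h}\Omega\le C^m\Omega.
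\]

\emph{Proof of (ii).} A single row has $U=k_1$, and an edge has $U=k_1k_2z\le k_1$. So we may assume that $Q'$ contains a column. If $Q'$ meets a unit, it does so in a subtree. Let $I$ be the set of units that it misses. Suppose that it misses $j_d$ of the rows of degree $d$ in $S$, and a total of $h'$ edges at the rows of $S$ that it contains. Contracting the units in the trees $Q$ and $Q'$ shows that
\[
|I|=h'+\sum_d(d-1)j_d.
\]

We compare the degree factorials. Let a column have $y_0$ edges in its unit and $y_1$ edges to $S$, of which $y_0'$ and $y_1'$ lie in $Q'$. Then
\[
\frac{(y_0'+y_1')!}{(y_0+y_1)!}\le\frac{y_0'!}{y_0!}\cdot\frac1{(y_1-y_1')!}.
\]
Assign each missing row of $S$ to one of its columns. Since a multinomial coefficient with $b$ parts summing to $j$ is at most $b^j$, the product of the factors $1/(y_1-y_1')!$ over all columns is at most $\prod_db^{j_d}/j_d!$.

Using stability for the units met by $Q'$, then \eqref{eq:unitsum}, we obtain
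\[
\frac{U_Q}{U_{Q'}}\le\Gamma^m\,z^{h'}\prod_{i\in I}U_i\,\prod_d\frac{(b\mu_d)^{j_d}}{j_d!}
\le C^m(x_*z)^{h'}\prod_d\frac{(b\mu_dx_*^{d-1})^{j_d}}{j_d!}.
\]
Since $x_*z\le k_2z\le1$, the result follows from \eqref{eq:scale}.
\end{proof}

We will bound $\Omega$ with the following consequence of $y^j/j!\le e^y$. For $y\ge0$, $\theta>1$ and $\sum_ddj_d\le m$,
\begin{equation}\label{eq:elementary}
\prod_{d\ge1}\frac{y^{j_d}}{j_d!}\le\prod_{d\ge1}\theta^{dj_d}\exp(y\theta^{-d})\le\theta^me^{y/(\theta-1)}.
\end{equation}

\begin{lemma}\label{lem:decompose}
There is $\Gamma$, depending only on $M$, such that the following holds for large $L$. The graph $F$ consists of disjoint $\Gamma$-stable units, which contain all its columns and have total cost $\Psi$, and further rows whose positive gains sum to at most $\Psi/4$.
\end{lemma}

\begin{proof}
Start with the columns as units, and call the rows outside the units \emph{free}. If $r\le1$, no gain is positive and we are done.

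Otherwise, let $d_1\ge1$ be the least integer with $g_{d_1}>0$. The rows of positive gain fall into two groups. The \emph{marginal} rows have degree $d_1$, and for them we put $\gamma=g_{d_1}$. The \emph{heavy} rows have larger degree, and for them we put $\gamma=\log r$. In both groups,
\[
0<\gamma\le\log r,\qquad \gamma\le g_d\le d\gamma,\qquad G_d\ge\gamma.
\]

Consider the graph formed by the current units and the free rows of one group. A \emph{cluster} of that group is a component $Q$ of this graph containing a free row. Let $\Psi(Q)$ be the total cost of its units, and let $m'(Q)$ be the number of edges at its free rows. Call $Q$ \emph{cheap} if $\Psi(Q)\le16\gamma\,m'(Q)$. If $Q$ is not cheap, its free rows have total gain at most $\gamma\,m'(Q)<\Psi(Q)/16$.

If $Q$ is cheap, then $b_Q+\Psi(Q)/G_d\le17m_Q$ for each degree $d$ of a free row. So $\Omega\le(2e^{17})^{m_Q}$, by \eqref{eq:elementary} with $\theta=2$. By \eqref{eq:surplus} and Lemma \ref{lem:key}(i), $Q$ has no cycle. By Lemma \ref{lem:key}(ii), $Q$ is a $\Gamma'$-stable unit, where $\Gamma'$ depends only on $M$ and the stability constant of the current units.

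A \emph{round} for a group turns each cheap cluster of that group into a single unit. Distinct clusters of a group are disjoint, so after the round that group has no cheap cluster. We perform at most three rounds, so the final stability constant depends only on $M$.

\smallskip\noindent\underline{Case 1:} $d_1=1$. Perform a marginal round, a heavy round, and another marginal round. Here a marginal cluster is a single unit with its pendant rows. A heavy cluster that survives the second round is made of units left by the first round. These units lie in no cheap marginal cluster, so the third round does not change them. Hence no cheap cluster of either group remains.

\smallskip\noindent\underline{Case 2:} $d_1\ge2$ and $1+\ell_2\le16\log r$. Initially every heavy cluster is cheap, because $\Psi(Q)=b_Q(1+\ell_2)$ and $b_Q\le m'(Q)$. A heavy round therefore leaves no free heavy row. After a marginal round, no cheap cluster remains.

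\smallskip\noindent\underline{Case 3:} $d_1\ge2$ and $1+\ell_2>16\log r$. Perform no round. A cheap cluster is a tree whose rows have degree at least $2$, so $m'(Q)\le2b_Q$. Its total gain is at most $2b_Q\log r<\Psi(Q)/8$.

\smallskip
In all cases, the free rows of each remaining cluster have total gain at most $\Psi(Q)/8$. Summing over the clusters of both groups gives the lemma.
\end{proof}

We can now finish the proof. Apply Lemma \ref{lem:key} with $Q=F$ and the decomposition of Lemma \ref{lem:decompose}. Put $\Sigma=\sum_da_dg_d^-$. From now on $C$ depends only on $M$. Since $\sum_i(1+m_{T_i})\le2m$,
\[
\log\frac{N_F^0}{N_F^1}=\sum_i\log\frac{U^0_{T_i}}{U_{T_i}}-\sum_da_dg_d\ \ge\ \frac34\Psi+\Sigma-2m.
\]
On the other hand, $1/G_d\le2e^{g_d^-}$, so $b+\Psi/G_d\le e^{g_d^-}(m+2\Psi)$. By \eqref{eq:elementary} with $\theta=5$,
\[
\Omega\le C^me^{\Psi/2+\Sigma}.
\]
Combining these two bounds with \eqref{eq:surplus} gives
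\[
\Omega\le C^m\,\frac{N_F^0}{N_F^1}\le(C/L^2)^m\,N_F^1.
\]
If $F$ has a cycle, this contradicts Lemma \ref{lem:key}(i) for large $L$. If $F$ is a tree, Lemma \ref{lem:key}(ii) and Lemma \ref{lem:count}(b) give $U_{F'}\ge(L^2/C)^m$ for every subtree $F'$. Also $U_F^2/U_F^0\ge(L^2/2)^m$ by \eqref{eq:surplus}. So $F$ is a tree witness for large $L$, which is again a contradiction. This completes the proof of Proposition \ref{prop:reduce}. \qed

\section{Additional results}

\subsection{Proof of Proposition \ref{prop:balanced}}

Write $\kappa=k^2/n$ and $z_m=k^{-1-1/m}\vee\sqrt{q\,\kappa^{-1-1/m}}$. Let $\zeta$ be the least $z\ge1/k$ with $kz\log(1+z/q)\ge\ell$. The solution of $\omega\log(1+\omega)=y$ satisfies $\omega\asymp y/\log(1+\sqrt y)$, so $\zeta$ has the order of the last term in the proposition. By \eqref{eq:main}, it suffices to show that
\[
\rho\wedge1\asymp1\wedge\min_{m<2k}z_m\wedge\zeta.
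\]

\emph{Lower bound.} Let $F$ satisfy \eqref{eq:conditions} at $z=\rho$. If $F$ is a tree, then $m<2k$. Lemma \ref{lem:count}(b) gives $2^mk(kz)^m\ge1$ and $2^m\kappa(\kappa\lambda)^m\ge1$, so $z\ge z_m/2$.

Otherwise, put $j=m/(a+b)\ge1$ and $\tau=(a+b)/(2k)\le1$. By concavity, $\Phi_1$ and $\Phi_2$ do not decrease when $a$ and $b$ are both replaced by their average. By Lemma \ref{lem:count}(d),
\[
-4j\le\frac{\Phi_1}{a+b}\le\log\frac1\tau+j\log\frac{\tau kz}{2j}\le j\log\frac{kz}{2j},
\qquad\text{and likewise}\qquad
-4j\le j\log\frac{k\lambda}{2j}-\log\frac nk.
\]
With $z'=e^4z$, these inequalities give $1\le j\le kz'$ and
\[
\ell\le j\log\Big(\frac{kz'}j\cdot\frac{z'}q\Big)\le kz'\log\Big(1+\frac{z'}q\Big).
\]
The last step uses $y\log(1+\omega/y)\le\log(1+\omega)$ for $0<y\le1$. Hence $\zeta\le e^4\rho$.

\emph{Upper bound.} Let $F$ be a path with $m<2k$ edges, and let $z=16z_m$. Then $N_F(\kappa,\kappa,\lambda)\ge2^{-m}\kappa(\kappa\lambda)^m\ge1$. A subgraph $F'$ with $m'$ edges and $c$ components has
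\[
N^1_{F'}\ge2^{-m'}\Big(\frac k{2m'}\Big)^c(kz)^{m'}\ge8^{m'}\,\frac{4^{1-c}}{2m'}\ge1.
\]
Here we used $(kz)^{m'}\ge16^{m'}/k$ and $k/(2m')\ge1/4$. Thus $\rho\le16z_m$.

Finally, let $z=C\zeta$ for a large absolute constant $C$. We may assume that $z\le1$. Put $j=2k\zeta(1\wedge\zeta/q)\in[2,k]$ and $m=kj$. By the definition of $\zeta$,
\[
m\log\big(e(1\vee\zeta/q)\big)\ge2k^2\zeta\log(1+\zeta/q)\ge2k\ell.
\]
Since $kz/j\ge C/2$ and $k\lambda/j=\frac12C^2(1\vee\zeta/q)$, it follows that
\[
\Phi_1(k,k,m)\ge m\log(C/2),\qquad \Phi_2(k,k,m)\ge m\log\big(C^2/(2e)\big).
\]
Lemma \ref{lem:large} gives an $M_0$-witness at level $z$, and Theorem \ref{thm:witness} gives $\rho\wedge1\lesssim\zeta$. \qed

\end{document}
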